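\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

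\title[Radial curvature and uniqueness of tangents]{Singular Yang--Mills fields: radial curvature and a short proof of uniqueness of tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caniato and Parise proved that a tangent cone with isolated singularity to an admissible energy minimizing or $\omega$-ASD connection is unique, provided that no curvature concentrates along one blow-up sequence. We give a short proof of this theorem, including the logarithmic rate of convergence and the power rate in the integrable case. The proof takes place in the radial gauge and rests on the elliptic equation satisfied by the radial curvature. It needs no epiperimetric inequality and no algebraic condition on $\omega$. An appendix recovers the log-epiperimetric inequality of the same authors in a few lines.
\end{abstract}

\maketitle
\tableofcontents

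\section{Introduction}

\subsection{The general setting: singular Yang--Mills fields}
This article gives a short proof of the uniqueness theorem for tangent cones of Caniato and Parise \cite[Theorem 1.1]{CP24}. We begin with the objects involved.

Let $G\subset U(N)$ be a compact Lie group, with the inner product $\langle X,Y\rangle=-\tr(XY)$ on its Lie algebra $\g$. Let $n\ge5$, let $\Omega\subset\R^n$ be open, and let $P\to\Omega$ be a smooth principal $G$-bundle. A connection $A$ on $P$ with local forms in $W^{1,2}_{\loc}\cap L^4_{\loc}$ has curvature $F_A=dA+A\wedge A\in L^2_{\loc}$, and its \emph{Yang--Mills energy} on a set $D$ is
\[
\YM_D(A):=\int_D|F_A|^2,\qquad |F|^2=\sum_{i<j}|F_{ij}|^2 .
\]
It is a \emph{$\YM$-energy minimizer} if, on every sufficiently small ball, it has least energy among the $W^{1,2}\cap L^4$ connections with the same tangential trace. Given a smooth $(n-4)$-form $\omega$, closed or not, it is \emph{$\omega$-ASD} if $*F_A=-F_A\wedge\omega$.

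A gauge transformation $u\in W^{1,2}_{\loc}$ acts by $A^u=u^{-1}du+u^{-1}Au$, that is,
\begin{equation}\label{eq:gauge}
du=uA^u-Au .
\end{equation}
The open set $\Reg(A)$ consists of the points near which some $A^u$ is smooth, and $\Sing(A)$ is its complement. By \eqref{eq:gauge}, such a $u$ lies in $W^{2,2}_{\loc}\cap W^{1,4}_{\loc}$, and a gauge transformation between two smooth representatives is smooth. Over $\Reg(A)$ we therefore regard $A$ as a smooth connection on a smooth bundle. Bundle isomorphisms will also be called gauge transformations.

Let $A_{y,r}$ be the pullback of $A$ by $x\mapsto y+rx$. A \emph{tangent cone} to $A$ at $y$ is a limit of $A_{y,r_i}$, modulo gauge, along some sequence $r_i\to0$. We only ask that the connection forms converge weakly in $L^2_{\loc}$ outside a closed set $\Sigma\ni0$ with $\mathscr H^{n-1}(\Sigma)=0$. This covers weak limits of rescalings as well as the tangent connections of \cite{Tia00}. We write $\Sp:=\Sp^{n-1}$ and $\pi(x):=x/|x|$, and $|_\Sp$ denotes pullback to $\Sp$.

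\subsection{Statement of the main results}

\begin{theorem}[Uniqueness of tangents]\label{thm:main}
Let $G$, $n\ge 5$ and $P\to\Omega$ be as above, and let $y\in\Omega$. Suppose that:
\begin{enumerate}
\item $A$ is a connection on $P$ with local forms in $W^{1,2}_{\loc}\cap L^4_{\loc}$, the set $\Sing(A)$ has locally finite $\mathscr H^{n-4}$ measure, and $A$ is either a $\YM$-energy minimizer or $\omega$-ASD for a smooth form $\omega$;
\item $\varphi$ is a tangent cone to $A$ at $y$ with $\Sing(\varphi)=\{0\}$, and $F_{A_{y,\rho_i}}\to F_\varphi$ strongly in $L^2(B_2)$, modulo gauge, for some sequence $\rho_i\to0$.
\end{enumerate}
Then every tangent cone to $A$ at $y$ is gauge equivalent to $\varphi$. Moreover, $A$ is regular on a punctured ball $B_{r_0}(y)\smallsetminus\{y\}$. There are $\alpha>0$, constants $C_k$, and a gauge on this punctured ball in which $A$ has no radial component and
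\[
\big\|A_{y,r}|_\Sp-\varphi|_\Sp\big\|_{C^k(\Sp)}\le C_k|\log r|^{-\alpha}\qquad\text{for all }k\in\N,\ 0<r<r_0 .
\]
If the link $\varphi|_\Sp$ is integrable (Definition \ref{def:integrable}), the same holds with $r^\alpha$ in place of $|\log r|^{-\alpha}$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{CP24} it is assumed in addition that the bundle of the link is trivial and, in the $\omega$-ASD case, that $\langle\xi,*(\xi\wedge\omega)\rangle\ge-|\xi|^2$ at $y$ for all $2$-forms $\xi$. We need neither assumption. Minimality is used only in Lemma \ref{lem:equations}, so stationary Yang--Mills connections may replace minimizers. On the other hand, our argument uses a field equation. It does not address the separate result on almost minimizers, \cite[Theorem 1.4]{CP24}.
\end{remark}

The proof in \cite{CP24} goes through a log-epiperimetric inequality, \cite[Theorem 1.8]{CP24}. We do not use that inequality, but it follows quickly from one of our steps, in a form which also gains energy when the energy gap is negative. Throughout, $\beta\in(0,1)$ is fixed.

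\begin{theorem}[Log-epiperimetric inequality]\label{thm:epi}
Let $\bar a$ be a smooth Yang--Mills connection on a principal $G$-bundle $Q\to\Sp$. There are $\eta,c>0$ and $\gamma\in[0,1)$ such that every connection $a$ with $\|a-\bar a\|_{C^{2,\beta}}<\eta$ is the trace of a connection $\hat A$ on $\pi^*Q\to B_1\smallsetminus\{0\}$ satisfying
\[
\YM_{B_1}(\hat A)\le\YM_{B_1}(\pi^*a)-c\,\big|\YM_{B_1}(\pi^*a)-\YM_{B_1}(\pi^*\bar a)\big|^{1+\gamma}.
\]
The forms of $\hat A$ in trivializations pulled back from $\Sp$ lie in $W^{1,2}\cap L^4$. If $\bar a$ is integrable, then $\gamma=0$ is allowed.
\end{theorem}

\subsection{\L ojasiewicz and epiperimetric inequalities}
Simon \cite{Sim83} proved uniqueness of tangent cones with smooth link, for minimal surfaces and harmonic maps, by extending the \L ojasiewicz inequality to infinite dimensions. Gauge-theoretic versions of this inequality appear in \cite{MMR94,Rad92,FM20,Fee22}. Yang \cite{Yan03} carried Simon's method over to Yang--Mills connections which are smooth on a punctured ball and satisfy $|F_A|\le C|x|^{-2}$. He makes the equation elliptic by means of a transverse gauge, whose long-time existence has to be proved together with the convergence, through an analysis of three growth regimes. In Theorem \ref{thm:main}, Yang's hypotheses are part of the conclusion.

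Caniato and Parise follow instead the variational method of Engelstein, Spolaor and Velichkov \cite{ESV19}. They show that $\omega$-ASD connections are almost minimizing, and they build a competitor from a spectral splitting and a gradient flow on the kernel of the second variation. Regularity is passed to smaller scales by a compactness argument in a Sobolev radial gauge. The $C^k$ rates then come from a gauge alignment lemma and interpolation.

Our scheme is that of Simon's later proof for energy minimizing maps \cite[Sections 3.14--3.15]{Sim96}, in which the gradient of the spherical energy is estimated by the radial derivative of the map. Carducci and Velichkov \cite{CV26} have recently used a scheme of this kind for the one-phase problem. What we add is that, for connections, it can be run with no elliptic gauge along the radial direction, and that the quantity it controls also yields the regularity at smaller scales and all the $C^k$ rates. None of the constructions of \cite{Yan03,CP24} listed above is then needed.

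\subsection{Ideas of the proofs and structure of the article}
Take $y=0$ and consider the radial curvature $V=\iota_xF_A$. Contractions of this type are familiar from the work of Bourguignon and Lawson \cite{BL81}. Although the Yang--Mills equation is not elliptic, $V$ solves a linear elliptic system in every gauge. Hence all its derivatives at scale $r$ are bounded by a number $\delta(r)$, essentially the square root of the drop of the energy density between the scales $2r$ and $r/2$. Let
\[
\ell(s,r):=\int_s^r\delta(t)\,\frac{dt}t .
\]
The proof consists of two implications. If $\ell$ is small, then $A$ stays regular and close to a cone, because $V$ governs the change from scale to scale of both the local energies and the connection. If $A$ stays regular and close to a cone, then the \L ojasiewicz--Simon inequality makes $\ell$ smaller still. Thus $\ell$ is small down to the origin.

Section \ref{sec:prelim} contains the monotonicity formula and the regularity theory that we quote. Section \ref{sec:radial} estimates the radial curvature, and Section \ref{sec:LS} proves the \L ojasiewicz--Simon inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:epi} in Appendix \ref{sec:epi}. Apart from linear elliptic theory and the inverse function theorem, we quote three results: $\eps$-regularity (Theorem \ref{thm:eps}), the patching of local gauges (Lemma \ref{lem:patch}), and the finite-dimensional \L ojasiewicz inequality (Lemma \ref{lem:loj}). All three are also used in \cite{CP24}.

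\section{Preliminaries on minimizers and \texorpdfstring{$\omega$}{omega}-ASD connections}\label{sec:prelim}
Let $A$ be as in Theorem \ref{thm:main}. After a translation and a dilation, $y=0$ and $\overline{B_2}\subset\Omega$, and we trivialize $P$ there. We set $m:=n-4$, write $\iota_j$ for contraction with $\partial_j$, and sum over repeated indices. Constants $C,C_k$ may depend on $A$, $\omega$ and $\varphi$, but never on the radii.

\subsection{The field equation and the monotonicity formula}
The next lemma lets us treat the two classes together. In the minimizing case we put $\omega:=0$. The use of the Chern--Weil form in the proof follows \cite{Tia00} and \cite[Lemma 2.10]{CP24}.

\begin{lemma}\label{lem:equations}
On $\Reg(A)$ we have
\begin{equation}\label{eq:field}
d_A*F_A=-F_A\wedge d\omega .
\end{equation}
Moreover, there is $\kappa\ge0$ such that $T_{ij}:=|F_A|^2\delta_{ij}-2\langle\iota_iF_A,\iota_jF_A\rangle$ satisfies
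\begin{equation}\label{eq:stationary}
\Big|\int T_{ij}\,\partial_iX^j\Big|\le\kappa\int|X|\,|F_A|^2\qquad\text{for all }X\in C_c^\infty(B_2,\R^n).
\end{equation}
\end{lemma}

\begin{proof}
For a minimizer, \eqref{eq:field} is the Euler--Lagrange equation. The derivative of the energy under pullback by the flow of $X$ is $-\int T_{ij}\partial_iX^j$. It vanishes when $X$ has small support, hence for all $X$ by linearity.

Let $A$ be $\omega$-ASD and write $F=F_A$. The Bianchi identity gives \eqref{eq:field}. For every $\g$-valued $2$-form $H$ we have $\tr(H\wedge F)\wedge\omega=\langle H,F\rangle\vol$. Applying the derivation $dx^i\wedge\iota_j$ to the identity $\tr(F\wedge F)\wedge\omega=|F|^2\vol$ therefore gives
\[
T_{ij}\vol=\tr(F\wedge F)\wedge dx^i\wedge\iota_j\omega .
\]
Consequently
\[
\int T_{ij}\,\partial_iX^j=\int\tr(F\wedge F)\wedge d\iota_X\omega-\int\tr(F\wedge F)\wedge X^jd\iota_j\omega .
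\]
The first integral on the right is zero. Indeed, $\tr(F\wedge F)$ is closed for smooth connections, and the curvatures of the mollifications of $A$ converge to $F$ in $L^2_{\loc}$. The second integral obeys the bound in \eqref{eq:stationary}.
\end{proof}

Let $\Theta(z,r):=r^{-m}\int_{B_r(z)}|F_A|^2$. We need Price's monotonicity formula \cite{Pri83} with a weight that may be non-radial, as in \cite{Lin99,Tia00}.

\begin{lemma}[Weighted monotonicity formula]\label{lem:monotone}
Let $z\in B_1$ and $0<r<1/2$, and write $F_r:=F_{A_{z,r}}$. For every $f\in C_c^\infty(B_2)$,
\begin{equation}\label{eq:weighted}
\Big|\,r\frac{d}{dr}\int f|F_r|^2+2\int\langle\iota_xF_r,\iota_{\nabla f}F_r\rangle\Big|\le\kappa r\int|x|\,|f|\,|F_r|^2 .
\end{equation}
In particular, for almost every $r$,
\begin{equation}\label{eq:monotone}
\Big|\,r\,\partial_r\Theta(z,r)-2\int_\Sp|\iota_xF_r|^2\Big|\le\kappa r\,\Theta(z,r),
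\end{equation}
and $e^{\kappa r}\Theta(z,r)$ is non-decreasing in $r$.
\end{lemma}

\begin{proof}
The connection $A_{z,r}$ satisfies \eqref{eq:stationary} with $\kappa r$ in place of $\kappa$. For $X=f(x)x$, the integrand on the left is
\[
(mf+x\cdot\nabla f)|F_r|^2-2\langle\iota_xF_r,\iota_{\nabla f}F_r\rangle .
\]
Since $\int f|F_r|^2=r^{-m}\int f\big(\frac{x-z}r\big)|F_A|^2$, the first term integrates to $-r\frac d{dr}\int f|F_r|^2$. This proves \eqref{eq:weighted}. Letting $f$ tend to the indicator function of $B_1$ through radial functions gives \eqref{eq:monotone}.
\end{proof}

\subsection{Regularity and compactness}
The following theorem is due to Tao and Tian \cite{TT04} for Yang--Mills connections. Smith and Uhlenbeck \cite[Theorem 10 and Corollary 4]{SU22} gave another proof, which Chen and Wentworth \cite[Sections 2.2 and 6]{CW22} extended to equation \eqref{eq:field}.

\begin{theorem}[$\eps$-regularity]\label{thm:eps}
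There are $\eps_0,\lambda_0\in(0,1)$, depending on $n$ and $G$, with the following property. Let $Z\subset B_1$ be relatively closed with $\mathscr H^{n-4}(Z)<\infty$. Let $A'$ be a smooth connection over $B_1\smallsetminus Z$ solving \eqref{eq:field} for a smooth form $\omega'$ with $\|d\omega'\|_{C^1}\le1$. Assume that $s^{-m}\int_{B_s(z)}|F_{A'}|^2\le\eps_0$ for all balls $B_s(z)\subset B_1$. Then, in a suitable gauge, $A'$ extends smoothly to $B_{\lambda_0}$, and each of its $C^k$ norms there is bounded in terms of $n$, $G$, $k$ and bounds for the derivatives of $d\omega'$.\footnote{The references are phrased for a trivial bundle over $B_1\smallsetminus Z$, but this plays no role. The interior bound on $\sup|F_{A'}|$ comes from a differential inequality for the function $|F_{A'}|$. Given that bound, parallel transport along rays from a point $x_0\notin Z$ near $0$ trivializes the bundle outside the shadow of $Z$, a closed $\mathscr H^{n-1}$-null set, with $|A'|\le C|x-x_0|$. Being bounded, $A'$ and $F_{A'}$ satisfy $F_{A'}=dA'+A'\wedge A'$ and \eqref{eq:field} weakly across the shadow. On a small ball the implicit function theorem provides a $W^{1,p}$ Coulomb gauge, $p>2n$, in which elliptic regularity applies.}
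\end{theorem}

\begin{corollary}\label{cor:eps}
There are $\eps,\lambda\in(0,1)$ and $r_1\in(0,1/4)$ such that, if $z\in B_{1/2}$, $s<r_1$ and $\Theta(z,s)\le\eps$, then $A_{z,s}$ has a smooth representative on $B_\lambda$ with $C^k$ norm at most $C_k$ for every $k$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:monotone} gives $\Theta(z',t)\le2^me^{\kappa s}\Theta(z,s)$ whenever $B_t(z')\subset B_{s/2}(z)$. So Theorem \ref{thm:eps} applies to $A_{z,s/2}$. By \eqref{eq:gauge}, the resulting gauge is of class $W^{1,2}$ across the singular set, which is closed and $\mathscr H^{n-1}$-null.
\end{proof}

We shall also use, once, the standard consequence of the Arzel\`a--Ascoli theorem and Uhlenbeck's patching argument; see \cite[Section 3]{Uhl82} and \cite[Section 4.4.2]{DK90}.

\begin{lemma}\label{lem:patch}
Let $a_i$ be smooth connections on principal $G$-bundles over $\Sp$. Suppose that on each set of a fixed finite open cover they have representatives bounded in every $C^k$, uniformly in $i$. Then, along a subsequence, the bundles can be identified with one bundle $Q$ so that the $a_i$ converge smoothly to a connection on $Q$.
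\end{lemma}

\section{The radial curvature and the Jacobi equation}\label{sec:radial}
Write
\[
A_r:=A_{0,r},\qquad a(r):=A_r|_\Sp,\qquad V_r:=\iota_xF_{A_r},\qquad\Theta(r):=\Theta(0,r).
\]
By Lemma \ref{lem:monotone}, $\Theta$ is bounded on $(0,1/2)$ and has a limit $\Theta_0$ at $0$. With $\Lambda:=1+\kappa\sup\Theta$, define
\[
E(r):=\Theta(r)-\Theta_0+\Lambda r,\qquad
\delta(r):=\big(E(2r)-E(r/2)\big)^{1/2},\qquad
\ell(s,r):=\int_s^r\delta(t)\,\frac{dt}t .
\]
From \eqref{eq:monotone} we get $rE'(r)\ge r+2\int_\Sp|V_r|^2$. Hence $E$ is positive and increasing, and both $E$ and $\delta$ tend to $0$ with $r$. From now on $r<r_1$. Integrating over $(r/2,2r)$ gives
\begin{equation}\label{eq:delta}
r+\|V_r\|_{L^2(U)}^2\le C\delta(r)^2,\qquad U:=B_2\smallsetminus\overline{B_{1/2}} .
\end{equation}
In particular $r\le C\delta(r)$, so $\delta$ absorbs all the errors caused by $\omega$.

Next we measure the concentration of energy near $\partial B_r$. Fix $\chi\in C_c^\infty(B_2,[0,1])$ equal to $1$ on $B_1$. For $\sigma\in(0,1/4)$ set
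\[
\mu(r):=\sup_{z\in\Sp}\ \sigma^{-m}\int\chi\Big(\frac{x-z}\sigma\Big)|F_{A_r}|^2 .
\]
By assumption (2), $|F_{A_{\rho_i}}|^2$ converges in $L^1(U)$ to the bounded function $|F_\varphi|^2$. Thus $\limsup_i\mu(\rho_i)\le C\sigma^4$. We fix $\sigma$ once and for all so that
\begin{equation}\label{eq:start}
\mu(\rho_i)\le\eps/2\qquad\text{for all large }i .
\end{equation}

\begin{lemma}[Transport of small energy]\label{lem:transport}
For $0<s<r<r_1$ we have $|\mu(r)-\mu(s)|\le C\ell(s,r)$.
\end{lemma}

\begin{proof}
The weight $f=\chi\big(\frac{\cdot-z}\sigma\big)$ is supported in $U$, and $\|F_{A_t}\|_{L^2(B_2)}$ is bounded. By \eqref{eq:weighted}, the Cauchy--Schwarz inequality and \eqref{eq:delta},
\[
\Big|\,t\frac d{dt}\int f|F_{A_t}|^2\Big|\le C\|V_t\|_{L^2(U)}+Ct\le C\delta(t),
\]
uniformly in $z\in\Sp$. Integrate in $t$ and take the supremum over $z$.
\end{proof}

\begin{lemma}[Estimates at a regular scale]\label{lem:jacobi}
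If $\mu(r)\le\eps$, then $\partial B_r\subset\Reg(A)$ and
\begin{align}
\sup_\Sp\big|\nabla_{a(r)}^k(V_r|_\Sp)\big|&\le C_k\,\delta(r)\qquad\text{for all }k\ge0,\label{eq:speed}\\
\sup_\Sp\big|d_{a(r)}^*F_{a(r)}\big|&\le C\delta(r),\label{eq:gradient}\\
\big|\YM_\Sp(a(r))-m\Theta_0-mE(r)\big|&\le C\delta(r)^2.\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
Let $z\in\Sp$. Since $\Theta(rz,r\sigma)\le\mu(r)$, Corollary \ref{cor:eps} gives a gauge on $B_{\lambda\sigma}(z)$ in which $A_r$ is smooth and bounded in every $C^k$. We work in this gauge and write $\nabla$, $F$, $V$ for $\nabla_{A_r}$, $F_{A_r}$, $V_r$. Let $J_j:=\nabla_lF_{lj}$. The connection $A_r$ solves \eqref{eq:field} for the form with coefficients $\omega(rx)$, so $\|J\|_{C^k}\le C_kr$.

Differentiating the Bianchi identity $\nabla_lF_{ij}=\nabla_iF_{lj}-\nabla_jF_{li}$ and commuting derivatives gives
\[
\nabla_l\nabla_lF_{ij}=\nabla_iJ_j-\nabla_jJ_i+2[F_{li},F_{lj}] .
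\]
Hence $V_j=x^iF_{ij}$ solves the inhomogeneous Jacobi equation
\begin{equation}\label{eq:jacobi}
\nabla_l\nabla_lV_j-2[F_{lj},V_l]=2J_j+x^i(\nabla_iJ_j-\nabla_jJ_i).
\end{equation}
This is a linear system for $V$ whose principal part is the Laplacian and whose coefficients are bounded in every $C^k$. Interior estimates and \eqref{eq:delta} yield
\[
\|V\|_{C^k(B_{\lambda\sigma/2}(z))}\le C_k\big(\|V\|_{L^2(U)}+r\big)\le C_k\,\delta(r).
\]
This proves \eqref{eq:speed}. It also proves \eqref{eq:gradient}, because splitting the divergence $J$ into its tangential and radial derivatives gives
\[
d_{a(r)}^*F_{a(r)}=\big(x^i\nabla_iV+(n-3)V-J\big)\big|_\Sp .
\]

Finally, $A$ is regular near $\partial B_r$, so \eqref{eq:monotone} holds at $r$ by continuity. Differentiating the definition of $\Theta$ gives
\[
r\Theta'(r)=\YM_\Sp(a(r))+\int_\Sp|V|^2-m\Theta(r).
\]
Comparing the two formulas, $|\YM_\Sp(a(r))-m\Theta(r)|\le\int_\Sp|V|^2+Cr\le C\delta(r)^2$. Since $\Theta(r)=\Theta_0+E(r)-\Lambda r$, estimate \eqref{eq:energy} follows.
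\end{proof}

\section{Proof of the \L ojasiewicz--Simon inequality for Yang--Mills connections}\label{sec:LS}
Inequalities of the type proved here are known; see \cite{Rad92,FM20,Fee22}. We include a complete proof, which follows Simon \cite[Section 3.14]{Sim96} and, in the integrable case, Adams and Simon \cite[Lemma 1]{AS88}. It reduces the statement to the following classical fact.

\begin{lemma}[\L ojasiewicz \cite{Loj65}]\label{lem:loj}
Let $f$ be real-analytic near $0\in\R^d$, with $f(0)=0$ and $\nabla f(0)=0$. There are $\theta\in(0,1/2]$ and $C>0$ such that $|f|^{1-\theta}\le C|\nabla f|$ near $0$.
\end{lemma}

Let $\bar a$ be a smooth Yang--Mills connection on a principal $G$-bundle $Q\to\Sp$. Norms of forms with values in the adjoint bundle are defined using $\bar a$. We write $\|\cdot\|_1$ for the $W^{1,2}$ norm and $\|\cdot\|_{-1}\le\|\cdot\|_{L^2}$ for its dual.

\begin{definition}\label{def:integrable}
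The connection $\bar a$ is \emph{integrable} if every $w$ in the kernel of the second variation of $\YM_\Sp$ at $\bar a$ with $d_{\bar a}^*w=0$ is the $L^2$ limit of $b_s/s$ as $s\downarrow0$, where $\bar a+b_s$ is Yang--Mills, $d_{\bar a}^*b_s=0$, and $b_s\to0$ in $C^{2,\beta}$.\footnote{It is equivalent to ask only that $a=\bar a+b_s$ be critical within the slice $\{d_{\bar a}^*b=0\}$. In that case $d_a^*F_a=d_{\bar a}\zeta$ with $\zeta\perp\ker d_{\bar a}$. Gauge invariance gives $d_a^*F_a\perp d_a\zeta$, so $\|d_{\bar a}\zeta\|_{L^2}^2\le C\|b_s\|_{C^0}\|d_{\bar a}\zeta\|_{L^2}^2$, and $d_{\bar a}\zeta=0$ for small $s$.}
\end{definition}

\begin{proposition}\label{prop:LS}
There are $\eta,C>0$ and $\theta\in(0,1/2]$ such that
\begin{equation}\label{eq:LS}
|\YM_\Sp(a)-\YM_\Sp(\bar a)|^{1-\theta}\le C\|d_a^*F_a\|_{-1}\qquad\text{whenever }\|a-\bar a\|_{C^{2,\beta}}<\eta .
\end{equation}
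If $\bar a$ is integrable, one can take $\theta=1/2$.
\end{proposition}

\begin{proof}
Write $a=\bar a+b$. The map $(b,\zeta)\mapsto d_{\bar a}^*(a^{\exp\zeta}-\bar a)$ sends $C^{2,\beta}\times C^{3,\beta}$ to $C^{1,\beta}\cap(\ker d_{\bar a})^\perp$. Its derivative in $\zeta$ at the origin is $d_{\bar a}^*d_{\bar a}$, which is invertible on $(\ker d_{\bar a})^\perp$. By the implicit function theorem, a gauge transformation close to the identity in $C^{3,\beta}$ achieves $d_{\bar a}^*b=0$. This preserves the left side of \eqref{eq:LS} and changes the right side by a bounded factor. So it suffices to prove $|\mathcal Y(b)|^{1-\theta}\le C\|M(b)\|_{-1}$ for all small $b\in C^{2,\beta}$, where
\[
\mathcal Y(b):=\YM_\Sp(a)-\YM_\Sp(\bar a)+\|d_{\bar a}^*b\|_{L^2}^2,\qquad M(b):=d_a^*F_a+d_{\bar a}d_{\bar a}^*b .
\]
The $L^2$ gradient of $\mathcal Y$ is $2M$.

The linear part $L$ of $M$ is the Hodge Laplacian of $\bar a$ plus a symmetric term of order zero. Let $K$ be its finite-dimensional kernel and $\Pi$ the $L^2$ projection onto $K$. Then $L+\Pi$ is an isomorphism $C^{2,\beta}\to C^{0,\beta}$ and $W^{1,2}\to W^{-1,2}$. The polynomial map $M+\Pi\colon C^{2,\beta}\to C^{0,\beta}$ therefore has an analytic inverse $\Psi$ near $0$. The remainder $M-L$ consists of terms bilinear in $(b,\nabla b)$ and terms cubic in $b$. On a small $C^{2,\beta}$ ball it thus has small Lipschitz constant from $W^{1,2}$ to $L^2$. For $b,b'$ in this ball we obtain
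\begin{equation}\label{eq:lipschitz}
\|M(b)-M(b')\|_{-1}\le C\|b-b'\|_1,\qquad \|b-b'\|_1\le C\|(M+\Pi)(b)-(M+\Pi)(b')\|_{-1}.
\end{equation}

Let $f:=\mathcal Y\circ\Psi|_K$, an analytic function near $0\in K$. Given a small $b$, put $b':=\Psi(\Pi b)$. Then $(M+\Pi)(b)-(M+\Pi)(b')=M(b)$. By \eqref{eq:lipschitz}, $\|b-b'\|_1\le C\|M(b)\|_{-1}$, and $\|M\|_{-1}\le C\|M(b)\|_{-1}$ on the segment from $b$ to $b'$. Integration along this segment and the chain rule give, respectively,
\begin{equation}\label{eq:reduction}
|\mathcal Y(b)-f(\Pi b)|\le C\|M(b)\|_{-1}^2,\qquad|\nabla f(\Pi b)|\le C\|M(b')\|_{-1}\le C\|M(b)\|_{-1}.
\end{equation}
Lemma \ref{lem:loj} now yields $|\mathcal Y(b)|\le C\|M(b)\|_{-1}^{1/(1-\theta)}$, as required.

Suppose that $\bar a$ is integrable, and let $w\in K$. The second variation annihilates the image of $d_{\bar a}$, so pairing $Lw=0$ with $d_{\bar a}d_{\bar a}^*w$ shows that $d_{\bar a}^*w=0$. Hence Definition \ref{def:integrable} applies to $w$ and provides $b_s$ with $M(b_s)=0$. By \eqref{eq:reduction}, $\nabla f(\Pi b_s)=0$, while $\Pi b_s/s\to w$. If the Taylor series of $f$ had a lowest nonzero homogeneous term $f_p$, necessarily of degree $p\ge2$, we would get
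\[
\nabla f_p(w)=\lim_{s\downarrow0}s^{1-p}\,\nabla f(\Pi b_s)=0\qquad\text{for every }w\in K,
\]
which is impossible. So $f\equiv0$ near $0$, and \eqref{eq:reduction} gives the inequality with $\theta=1/2$.
\end{proof}

\section{Proof of the uniqueness of tangent cones}\label{sec:proof}
We now prove Theorem \ref{thm:main}. By \eqref{eq:start}, Corollary \ref{cor:eps} and Lemma \ref{lem:patch}, we may pass to a subsequence and choose gauges so that $a(\rho_i)$ converges smoothly to a connection $\bar a$ on a bundle $Q\to\Sp$. Letting $i\to\infty$ in \eqref{eq:gradient} and \eqref{eq:energy} shows that $\bar a$ is Yang--Mills and that $\YM_\Sp(\bar a)=m\Theta_0$. Let $\eta$ and $\theta$ be given by Proposition \ref{prop:LS}. Call a radius $r$ \emph{good} if $\mu(r)\le\eps$ and, in some gauge, $\|a(r)-\bar a\|_{C^{2,\beta}}<\eta$.

\medskip
\noindent\emph{Step 1: on an interval of good radii, $\ell$ is small.}
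If $r$ is good, then \eqref{eq:energy}, \eqref{eq:LS} and \eqref{eq:gradient} give
\[
E(2r)\le E(r)+\delta(r)^2\le C|\YM_\Sp(a(r))-\YM_\Sp(\bar a)|+C\delta(r)^2\le C\delta(r)^{1/(1-\theta)},
\]
because $\delta$ is bounded and $1/(1-\theta)\le2$. That is,
\begin{equation}\label{eq:key}
E(2r)^{1-\theta}\le C\delta(r).
\end{equation}
Writing $\delta=\delta^2/\delta$ and using the concavity of $t\mapsto t^\theta$, we find
\[
\delta(r)\le C\,\frac{E(2r)-E(r/2)}{E(2r)^{1-\theta}}\le C\big(E(2r)^\theta-E(r/2)^\theta\big).
\]
The integral of the right side against $dr/r$ telescopes. Hence there is a constant $C_*$ such that
\begin{equation}\label{eq:length}
\ell(s,r)\le C_*E(2r)^\theta\qquad\text{if all radii in }[s,r]\text{ are good.}
\end{equation}

\medskip
\noindent\emph{Step 2: while $\ell$ is small, the radii are good.}
We claim that there is $\ell_0\in(0,1]$ such that, for all large $i$ and all $s<\rho_i$ with $\ell(s,\rho_i)\le\ell_0$, every radius in $[s,\rho_i]$ is good.

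If $\ell_0$ is small, then \eqref{eq:start} and Lemma \ref{lem:transport} give $\mu\le\eps$ on $[s,\rho_i]$. By Lemma \ref{lem:jacobi}, $A$ is regular on $\{s\le|x|\le\rho_i\}$. Extend the gauge chosen on $\partial B_{\rho_i}$ to this annulus by radial parallel transport. Then $A$ has no radial component, the $a(r)$ are connections on $Q$, and $r\,\partial_ra(r)=V_r|_\Sp$. We assert that
\begin{equation}\label{eq:Ck}
\|r\,\partial_ra(r)\|_{C^k}\le C_k\,\delta(r)\qquad\text{for }s\le r\le\rho_i ,
\end{equation}
with $C_k$ independent of $i$, $s$ and $\ell_0$. For $k=0$ this is \eqref{eq:speed}. If it holds for $k-1$, then integrating from $\rho_i$ and using $\ell_0\le1$ bounds $a(r)-\bar a$ in $C^{k-1}$. The $C^k$ norms defined by $\bar a$ and by $a(r)$ are then uniformly equivalent, and \eqref{eq:speed} gives \eqref{eq:Ck} for $k$.

In particular $\|a(r)-\bar a\|_{C^3}\le\|a(\rho_i)-\bar a\|_{C^3}+C_3\ell_0$. This proves the claim for $\ell_0$ small and $i$ large.

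\medskip
\noindent\emph{Step 3: convergence.}
Fix $i$ so large that Step 2 applies and $C_*E(2\rho_i)^\theta<\ell_0$, and set $r_0:=\rho_i$. The function $s\mapsto\ell(s,r_0)$ is continuous and vanishes at $r_0$. It never takes the value $\ell_0$, since Step 2 and \eqref{eq:length} would then give $\ell(s,r_0)<\ell_0$. So all radii in $(0,r_0]$ are good, $A$ is regular on $B_{r_0}\smallsetminus\{0\}$, and \eqref{eq:Ck} holds on $(0,r_0]$ in one radial gauge. By \eqref{eq:Ck} and \eqref{eq:length}, $a(r)$ converges smoothly as $r\to0$ to a connection $a_\infty$, and
\begin{equation}\label{eq:rate}
\|a(r)-a_\infty\|_{C^k}\le C_k\,\ell(0,r)\le C_kC_*E(2r)^\theta .
\end{equation}

\medskip
\noindent\emph{Step 4: uniqueness.}
Let $\psi$ be any tangent cone, so that representatives $A_j'$ of some $A_{t_j}$, $t_j\to0$, converge weakly to $\psi$ in $L^2_{\loc}(\R^n\smallsetminus\Sigma)$. The representatives $A_j''$ of $A_{t_j}$ in the radial gauge converge to $\pi^*a_\infty$ locally uniformly on $\R^n\smallsetminus\{0\}$. In local trivializations, the gauge transformations between them satisfy $du_j=u_jA_j''-A_j'u_j$. As $G$ is compact, the $u_j$ are bounded in $W^{1,2}_{\loc}(\R^n\smallsetminus\Sigma)$. A subsequence converges weakly in $W^{1,2}_{\loc}$ and strongly in $L^2_{\loc}$ to a gauge transformation $u$, and
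\[
du=u\,\pi^*a_\infty-\psi u .
\]
Thus $\psi^u=\pi^*a_\infty$, and all tangent cones are gauge equivalent.

For $\psi=\varphi$, both connections are smooth away from the origin. The equation for $u$ then holds across the closed $\mathscr H^{n-1}$-null set $\Sigma$, and shows that $u$ is smooth on $\R^n\smallsetminus\{0\}$. Changing the radial gauge by $(u|_\Sp)^{-1}$, which does not depend on $r$, we arrange that $a_\infty=\varphi|_\Sp$.

\medskip
\noindent\emph{Step 5: the rates.}
We now know that $a(r)\to\varphi|_\Sp$ smoothly. So we may take $\bar a=\varphi|_\Sp$ from the start, and \eqref{eq:key} and \eqref{eq:rate} hold, for small $r$, with the exponent $\theta$ of the link. Put $\gamma:=1-2\theta$ and $E_j:=E(4^{-j})$. For large $j$, the square of \eqref{eq:key} reads
\[
E_j^{1+\gamma}\le C(E_j-E_{j+1}).
\]
If $\gamma=0$, as we may assume when the link is integrable, then $E_j$ decays geometrically. Thus \eqref{eq:rate} gives the rate $r^\alpha$, and with it the logarithmic rate. If $\gamma>0$, convexity gives
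\[
E_{j+1}^{-\gamma}-E_j^{-\gamma}\ge\gamma E_j^{-1-\gamma}(E_j-E_{j+1})\ge\gamma/C .
\]
Hence $E(r)\le C|\log r|^{-1/\gamma}$, and \eqref{eq:rate} gives the rate $|\log r|^{-\alpha}$ with $\alpha=\theta/(1-2\theta)$. In both cases $\alpha$ does not depend on $k$. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix
\section{A one-step proof of the log-epiperimetric inequality}\label{sec:epi}
Colombo, Spolaor and Velichkov \cite[Proposition 3.1]{CSV20} derived log-epiperimetric inequalities from \L ojasiewicz inequalities by running a gradient flow, and this route is pointed out in \cite[Remark 1.10]{CP24}. The two-sided form of the inequality was introduced in \cite{ESV24}. Since \eqref{eq:LS} holds with the $W^{-1,2}$ norm, a single step of gradient descent can replace the flow.

\begin{proof}[Proof of Theorem \ref{thm:epi}]
Let $\eta,\theta$ be as in Proposition \ref{prop:LS}, and let $w:=(1+\nabla_{\bar a}^*\nabla_{\bar a})^{-1}d_a^*F_a$. By Schauder estimates $\|w\|_{C^{2,\beta}}\le C$, and
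\[
q:=\|d_a^*F_a\|_{-1}^2=\|w\|_1^2=\langle d_a^*F_a,w\rangle_{L^2}.
\]
Expanding $F_{a-tw}=F_a-t\,d_aw+t^2w\wedge w$ gives
\[
\YM_\Sp(a-tw)\le\YM_\Sp(a)-2tq+Ct^2q\qquad\text{for }0\le t\le1 .
\]
Define $\hat A:=\pi^*a-t(1-|x|)\,\pi^*w$, which has trace $a$. Its local forms are $O(|x|^{-1})$ and their derivatives are $O(|x|^{-2})$, so they lie in $W^{1,2}\cap L^4$ because $n\ge5$. In polar coordinates, with $m=n-4$,
\begin{align*}
\YM_{B_1}(\hat A)&=\int_0^1\Big(\YM_\Sp\big(a-t(1-r)w\big)+t^2r^2\|w\|_{L^2}^2\Big)r^{m-1}\,dr\\
&\le\frac{\YM_\Sp(a)}m-\Big(\frac{2t}{m(m+1)}-Ct^2\Big)q .
\end{align*}
Fix $t$ so small that the last bracket is positive. We have $\YM_{B_1}(\pi^*a)=\YM_\Sp(a)/m$, and likewise for $\bar a$. By \eqref{eq:LS}, $q\ge c\,|\YM_\Sp(a)-\YM_\Sp(\bar a)|^{2-2\theta}$. The theorem follows with $\gamma=1-2\theta$.
\end{proof}

\end{document}
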